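\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\renewcommand{\thelem}{A.\arabic{lem}}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\lF}{\underline{F}}
\newcommand{\uF}{\overline{F}}
\newcommand{\lz}{\underline{z}}
\newcommand{\uz}{\overline{z}}
\newcommand{\cX}{\overline{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\med}{med}

\begin{document}
\title{\textbf{Monotone Function Intervals in Any Dimension:\\ Theory and Applications}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Yang and Zentefis study the monotone functions on the line that lie between two monotone bounds. Their extreme points follow a bound, except on flat pieces that reach one. We characterize the extreme points for arbitrary monotone bounds on an arbitrary partially ordered set, with or without finitely many linear constraints. For continuous bounds on a cube of dimension at least two, the one-dimensional rule fails unless the bounds are equal or both constant. It survives as a description of the closure: a function is a limit of extreme points if and only if each of its level sets reaches a bound. We also answer two questions of Kolotilin and Wolitzky. In particular, we determine the distributions of unique posterior quantiles for every prior.
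\end{abstract}

\noindent\textbf{JEL classification:} C61, D82, D83, D86\\
\textbf{Keywords:} Extreme points, multidimensional monotonicity, partial orders, posterior quantiles

\section{Introduction}

Many design problems ask for a monotone function that respects a floor and a ceiling. A security must rise with the cash flows that back it, and pay between zero and their total. An ex-post incentive compatible public good must be provided more often when any agent's signal rises, and may be subject to quotas. A monotone rule that aggregates reports and respects unanimity must select a value between the smallest and the largest report.

Yang and Zentefis (2024) call such a feasible set a \emph{monotone function interval}. Their main theorem describes its extreme points when the domain is the real line: an extreme point follows the bounds, except on flat pieces, and every flat piece reaches a bound. In the examples above, however, the domain has several dimensions. To our knowledge, the extreme points on such domains have been determined only for constant bounds and for finite domains.

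Our first result (Theorem~\ref{t:main}) covers all monotone bounds on all partially ordered sets. Let a path move up or down in the order, and charge it the total variation of a function $H$ along the way. Then $H$ is extreme if and only if, from every point, paths of arbitrarily small cost lead to points where $H$ is arbitrarily close to a bound. The same costs identify the extreme points under finitely many linear constraints (Proposition~\ref{p:constraints}).

One would like to replace ``arbitrarily small cost'' by ``zero cost,'' since that would carry the one-dimensional rule over unchanged. For continuous bounds on the unit cube we determine exactly how much of this is true. In dimension at least two, the rule fails for every pair of distinct bounds that are not both constant: some extreme point is strictly increasing and strictly between the bounds on an open set (Theorem~\ref{t:fail}). Yet the functions that obey the rule are dense among the extreme points, and their closure has a geometric description. It consists of the functions all of whose level sets reach a bound (Theorem~\ref{t:closure}).

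We then return to posterior quantiles, the leading application of Yang and Zentefis, where Kolotilin and Wolitzky (2024) pose two questions. The first is whether each extreme point is the unique maximizer of an upper semicontinuous objective. This is true for atomless priors and can fail when the prior has an atom (Theorem~\ref{t:exposed}). The second asks which distributions arise when every posterior must have a unique quantile. Theorem~\ref{t:unique} answers it for every prior.

\paragraph{Related Literature.}
The closest work is Theorem 1 of Yang and Zentefis (2024), which concerns totally ordered domains. For constant bounds, Choquet (1954) shows that the extreme points are the indicators of up-sets, and Yang and Yang (2025) add finitely many linear constraints on the cube. On a finite domain, an interval is a marked order polytope. Pegel (2018) describes its faces, also under linear constraints, through the connected flat pieces of a function; our plateaus are his blocks. The idea of testing extremality with finite chains of small total slack is taken from Farmer (1994), who uses it for the unit ball of Lipschitz functions. The passage from faces to linear constraints is classical; see Dubins (1962), Winkler (1988), and Henrion, Kru\v{z}\'ik and Weis (2026).

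Other recent characterizations concern different convex sets. Kleiner, Moldovanu and Strack (2021) treat majorization, Augias and Uhe (2025) treat intervals of convex functions of one variable, and Yang and Yang (2026) treat multivariate measures on one side of a given measure in a stochastic order. Dense sets of extreme points are known to occur for convex functions of several variables (Johansen 1974; Bronshtein 1978) and in multidimensional screening (Lahr and Niemeyer 2024).

For unique posterior quantiles, Beno\^it and Dubra (2011) obtain strict inequalities when quantiles are recorded in finitely many bins. Kolotilin and Wolitzky (2024) identify the closure of the attainable set when the prior has a positive density. We use their matching construction and their method of optimizing one quantile at a time.

\paragraph{Outline.}
Section~\ref{s:ext} characterizes the extreme points on a partially ordered set. Section~\ref{s:cube} studies the cube, and Section~\ref{s:quant} studies posterior quantiles. Section~\ref{s:concl} concludes. Proofs not given in the text are in the appendix.

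\section{Extreme Points of Monotone Function Intervals}\label{s:ext}

\subsection{Notation}

Let $X$ be a partially ordered set and let $\lF\le\uF$ be nondecreasing real functions on $X$. Put
\[
\I=\I(\lF,\uF):=\{H:X\to\R \mid H \text{ is nondecreasing and } \lF\le H\le\uF\},
\]
and let $\ext\I$ be its set of extreme points. The \emph{slack} of $H\in\I$ is $s_H:=\min\{H-\lF,\uF-H\}$. A \emph{fence} from $x$ to $y$ is a finite sequence $x=x^0,\dots,x^k=y$ in which consecutive points are comparable. Define
\[
d_H(x,y):=\inf\sum_{j=1}^k|H(x^j)-H(x^{j-1})|,\qquad
\rho_H(x):=\inf_{y\in X}\,[d_H(x,y)+s_H(y)],
\]
where the first infimum is over all fences from $x$ to $y$, and is $+\infty$ if there is none. The function $d_H$ is symmetric and satisfies the triangle inequality. Moreover, $d_H(x,y)\ge|H(x)-H(y)|$, with equality when $x$ and $y$ are comparable.

The \emph{plateau} of $x$ is the set of points joined to $x$ by a fence on which $H$ is constant. We call $H$ \emph{simple} if $s_H$ has infimum zero on every plateau. This is the direct extension of the one-dimensional rule that every flat piece reaches a bound.

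In $\R^n$ we use the coordinatewise order. We write $x\ll y$ if $x_i<y_i$ for all $i$, and $\one:=(1,\dots,1)$. The median of three numbers is denoted by $\med$.

\subsection{Extreme Points on a Partially Ordered Set}

\begin{thm}[Extreme Points of $\I(\lF,\uF)$]\label{t:main}
For any partially ordered set $X$ and any nondecreasing $\lF\le\uF$:
\begin{enumerate}
\item $H\in\I$ is an extreme point if and only if $\rho_H(x)=0$ for all $x\in X$.
\item Every simple function is an extreme point, and the simple functions are dense in $\ext\I$ in the topology of pointwise convergence.
\end{enumerate}
\end{thm}

The proof, in Appendix~\ref{a:main}, is short. Both $H+g$ and $H-g$ are monotone exactly when $g$ is $1$-Lipschitz with respect to $d_H$, and $\rho_H$ is the largest such function below the slack. Thus $H\pm\rho_H$ is the widest symmetric split of $H$. For part 2, we extend the vertices of finite restrictions of $\I$ to simple functions on $X$.

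\begin{rem}[Right-Continuous Functions]\label{r:rc}
Let $X$ be $\R^n$ or $(0,1)^n$. Call $H$ right-continuous if $H(x+\delta\one)\to H(x)$ as $\delta\downarrow0$ for all $x$. If $H\pm g$ are monotone, then
\[
|g(x+\delta\one)-g(x)|\le H(x+\delta\one)-H(x),
\]
so $H\pm g$ are right-continuous whenever $H$ is. Hence part 1 of Theorem~\ref{t:main}, and Proposition~\ref{p:constraints} below, also hold within the right-continuous functions. Each monotone function agrees almost everywhere with exactly one right-continuous monotone function, so this also covers intervals in $L^1$. \emph{On these two domains, the bounds and the elements of $\I$ are henceforth right-continuous.}
\end{rem}

\begin{cor}[The Real Line]\label{c:line}
Let $X=\R$. Then $H\in\I$ is extreme if and only if, for every value $t$ of $H$, the endpoints $a\le b$ of $\{H=t\}$ satisfy at least one of the following:
\[
\begin{array}{ll}
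\text{\rm(i)}\ \ \uF(a)=t, & \text{\rm(ii)}\ \ \lF(b^-)=t,\\[2pt]
\text{\rm(iii)}\ \ H(a^-)=\uF(a^-)=t,\qquad & \text{\rm(iv)}\ \ H(b)=\lF(b)=t.
\end{array}
\]
At an infinite endpoint, values are read as limits.
\end{cor}

The criterion in Theorem 1 of Yang and Zentefis (2024) is the following.
\begin{quote}
(YZ)\quad Outside countably many intervals $[a_k,b_k)$, $H$ equals one of the bounds at each point. On each of these intervals $H$ is constant, with $H(a_k)=\uF(a_k)$ or $H(b_k^-)=\lF(b_k^-)$.
\end{quote}
For continuous bounds, (iii) implies (i) and (iv) implies (ii). Every extreme point is then simple, and Corollary~\ref{c:line} is their theorem. When a bound jumps, (YZ) remains sufficient but can miss extreme points.

\begin{ex}\label{e:jump}
Let $\uF$ be the uniform cumulative distribution function (CDF) on $[0,1]$. Let $\lF(x)=0$ for $x<2$ and $\lF(x)=\min\{(x-1)/2,1\}$ for $x\ge2$. Let $H=1/2$ on $[1,2)$ and $H=\lF$ elsewhere. Since $H(2)=\lF(2)=1/2$, the function $H$ is simple and hence extreme. It violates (YZ), because $\lF=0$ and $\uF=1$ on $[1,2)$.
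\end{ex}

\subsection{Extreme Points under Linear Constraints}

Let $\Gamma_1,\dots,\Gamma_J$ be linear functionals on the span of $\I$, and let
\[
\I^c:=\{H\in\I\mid\Gamma_j(H)\ge\gamma_j,\ j=1,\dots,J\}.
\]
The \emph{free cells} of $H$ are the equivalence classes of $\{\rho_H>0\}$ under the relation $d_H(x,y)=0$. Note that $H$ is constant on each of them.

\begin{prop}[Extreme Points of $\I^c$]\label{p:constraints}
Let $H\in\I^c$ and let $B:=\{j\mid\Gamma_j(H)=\gamma_j\}$. Then $H$ is an extreme point of $\I^c$ if and only if it has finitely many free cells $C_1,\dots,C_k$ and the $k$ vectors $(\Gamma_j(1_{C_l}))_{j\in B}$, $l=1,\dots,k$, are linearly independent. In particular, $k\le|B|$.
\end{prop}

The proof, in Appendix~\ref{a:constraints}, shows that the indicators $1_{C_l}$ lie in the span of $\I$. For the bounds $0$ and $1$ we have $\rho_H=\min\{H,1-H\}$, so an extreme point takes at most $J$ values in $(0,1)$. This is Theorem 1 of Yang and Yang (2025). For the bounds $0$ and $x_1+\dots+x_n$, the proposition characterizes the extreme limited-liability securities backed by $n$ assets. Theorem A.1 of Yang and Zentefis (2024) gives a necessary condition for one asset.

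\section{Monotone Function Intervals on the Cube}\label{s:cube}

In this section $X=(0,1)^n$, and the bounds are continuous on $\cX=[0,1]^n$. We give $\I$ the $L^1$ metric, in which it is compact (see Yang and Yang 2025, Section 2).

\subsection{Failure of the One-Dimensional Rule}

\begin{thm}[Extreme Points That Are Not Simple]\label{t:fail}
Let $n\ge2$. If the bounds are equal or both constant, then every extreme point is simple and $\ext\I$ is closed. In every other case:
\begin{enumerate}
\item Some continuous extreme point is strictly increasing in each coordinate and strictly between the bounds on a nonempty open set. In particular, it is not simple.
\item The set $\ext\I$ is not closed. It is not even a countable union of closed sets.
\end{enumerate}
\end{thm}

Appendix~\ref{a:fail} gives the proof. To see the mechanism, let $H(x)=\psi(x_1+x_2)$, where $\psi$ is continuous, strictly increasing and singular, that is, $\psi'=0$ almost everywhere. A fence can follow the line $x_1+x_2=c$ in $N$ small zigzags, at a cost of order $N[\psi(c+1/N)-\psi(c)]$. For almost every $c$ this cost tends to zero. A symmetric perturbation of $H$ must therefore be constant along each line, although $H$ has no flat piece. A single contact with a bound then forces the perturbation to vanish.

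\subsection{The Closure of the Extreme Points}

To allow for jumps and for the boundary of the cube, define the \emph{filled level set}
\[
L_t(H):=\{y\in\cX\mid H(z)\le t \text{ if } z\ll y,\text{ and } H(z)\ge t\text{ if } z\gg y,\text{ for all } z\in X\}.
\]
It contains $\{H=t\}$. We call $H$ \emph{anchored} if, for every value $t$ of $H$, some $y\in L_t(H)$ satisfies $\lF(y)=t$ or $\uF(y)=t$.

\begin{thm}[Closure of the Extreme Points]\label{t:closure}
For any $n\ge1$ and any $H\in\I$, the following are equivalent:
\begin{enumerate}
\item $H$ is anchored.
\item $H$ is a limit of simple functions.
\item $H$ is a limit of extreme points.
\end{enumerate}
\end{thm}

When $n=1$, $L_t(H)$ is the interval $[a,b]$ of Corollary~\ref{c:line}, and being anchored amounts to (i) or (ii). Theorem~\ref{t:closure} is thus the form in which the geometry of Yang and Zentefis holds in all dimensions. Every continuous convex objective has an anchored maximizer. No stronger closed condition has this property: by Milman's theorem (see Appendix~\ref{a:main}), a closed subset of $\I$ that contains a maximizer of every continuous linear objective contains all anchored functions.

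The main step of the proof, in Appendix~\ref{a:closure}, approximates an anchored $H$ by simple functions. Rounding $H$ does not suffice, since its jumps may cut a step off from its contact point. We first replace $H$ by a continuous, strictly increasing function that keeps finitely many approximate contacts. The bands between its level sets are connected, and we flatten each band at the height of its contact.

\begin{cor}[Aggregation Rules]\label{c:means}
Let $\lF(x)=\min_ix_i$ and $\uF(x)=\max_ix_i$. Then $\ext\I$ is a dense $G_\delta$ subset of $\I$. It contains the mean $\psi\big(\frac1n\sum_i\psi^{-1}(x_i)\big)$ for every increasing singular homeomorphism $\psi$ of $[0,1]$.
\end{cor}

\begin{rem}
Continuity of the bounds matters in Theorem~\ref{t:closure}. On $(0,1)$ let $\lF=\frac131_{[1/2,1)}$, $H=\lF+\frac13$ and $\uF=\lF+\frac23$. Both filled level sets of $H$ contain the point $1/2$, where $\frac13$ and $\frac23$ are one-sided limits of the bounds. By Theorem~\ref{t:main}, however, extreme points take values in $\{0,\frac13,\frac23,1\}$ and cannot take both $\frac13$ and $\frac23$. So $H$ is not a limit of extreme points.
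\end{rem}

\section{Distributions of Posterior Quantiles}\label{s:quant}

Fix a prior CDF $F$ on $\R$ and $\tau\in(0,1)$. We use the same letter for a CDF and its measure. A \emph{signal} is a distribution over posterior CDFs $G$ that averages to $F$. A point $x$ is a $\tau$-quantile of $G$ if $G(x^-)\le\tau\le G(x)$. Let $\mathcal H_\tau$ be the set of distributions of a selected posterior $\tau$-quantile. Theorem 2 of Yang and Zentefis (2024) states that $\mathcal H_\tau=\I(F_R^\tau,F_L^\tau)$, where
\[
F_L^\tau:=\min\{F/\tau,1\},\qquad F_R^\tau:=\max\{(F-\tau)/(1-\tau),0\}.
\]

\subsection{Uniquely Optimal Distributions}

Kolotilin and Wolitzky (2024) exhibit an extreme point of $\mathcal H_\tau$ that is not the unique maximizer of $\int V\dd H$ for any continuous $V$. They ask whether an upper semicontinuous $V$ exists for each of the extreme points described by Yang and Zentefis.

\begin{thm}[Unique Optimality]\label{t:exposed}
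Let $\lF\le\uF$ be CDFs on $\R$.
\begin{enumerate}
\item If $H\in\I$ satisfies {\rm(YZ)}, then $H$ is the unique maximizer over $\I$ of $G\mapsto\int V\dd G$ for some bounded upper semicontinuous $V$. If the bounds are continuous, this holds for every extreme point.
\item There is a prior with a single atom for which some extreme point of $\mathcal H_{1/2}$ is not the unique maximizer for any upper semicontinuous $V$.
\end{enumerate}
\end{thm}

The objective constructed in Appendix~\ref{a:exposed} penalizes all points outside the support of $H$. It rises across the levels of $H$ that reach the lower bound and falls across the others. Part 2 uses Example~\ref{e:jump}.

\subsection{Distributions of Unique Posterior Quantiles}

Let $\widetilde{\mathcal H}_\tau\subseteq\mathcal H_\tau$ consist of the distributions induced by signals under which almost every posterior has a unique $\tau$-quantile. Let $S_F$ be the set of $x$ such that $F$ gives positive mass to both $(x-\eps,x]$ and $[x,x+\eps)$ for every $\eps>0$. For a CDF $H$, define
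\[
\alpha:=F-\tau H,\qquad \beta:=(1-F)-(1-\tau)(1-H).
\]
Thus $H\in\mathcal H_\tau$ exactly when $\alpha,\beta\ge0$.

\begin{thm}[Distributions of Unique Posterior Quantiles]\label{t:unique}
For any prior $F$ and any $\tau\in(0,1)$, a CDF $H$ belongs to $\widetilde{\mathcal H}_\tau$ if and only if:
\begin{enumerate}
\item $H(S_F)=1$.
\item $\alpha(y)>0$ and $\alpha(y^-)>0$ whenever $H(y^-)>0$.
\item $\beta(y)>0$ and $\beta(y^-)>0$ whenever $H(y)<1$.
\end{enumerate}
\end{thm}

The proof, in Appendix~\ref{a:unique}, does not use extreme points. A posterior with quantile $x$ consists of mass $\tau$ weakly below $x$ and mass $1-\tau$ weakly above $x$. The quantile is unique when both parts have $x$ in their support. The strict inequalities let us reserve a small amount of nearby states for a given set of quantiles and match the rest assortatively. A countable mixture of such matchings serves all quantiles at once.

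\begin{rem}
Theorem 3 of Yang and Zentefis (2024), in the version of April 2024, gives inner and outer bounds on $\widetilde{\mathcal H}_\tau$ for priors with full support on an interval. Its inner bound needs a small adjustment. For a uniform prior on $[0,1]$, that bound contains nondegenerate CDFs with $H(\tau)=1$, and condition 2 excludes these.
\end{rem}

\section{Conclusion}\label{s:concl}

The extreme points of a monotone function interval are the functions that can reach the bounds from every point at vanishing cost. With continuous bounds, zero-cost paths suffice on the line. On a cube of higher dimension they suffice only for equal or constant bounds, and the condition that level sets reach the bounds describes the closure of the extreme points.

Two limitations remain. For discontinuous bounds, Theorem~\ref{t:main} gives the extreme points and a dense family of them, but we have no level-set description of their closure. Also, Theorem~\ref{t:exposed} is one-dimensional: we do not determine which extreme points on the cube uniquely maximize a linear objective.

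\section*{References}
\begingroup\small
\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Augias, V. and L. Uhe (2025). The economics of convex function intervals. arXiv:2510.20907.

Beno\^it, J.-P. and J. Dubra (2011). Apparent overconfidence. \emph{Econometrica} 79, 1591--1625.

Bronshtein, E. M. (1978). Extremal convex functions. \emph{Siberian Mathematical Journal} 19, 6--12.

Choquet, G. (1954). Theory of capacities. \emph{Annales de l'Institut Fourier} 5, 131--295.

Dubins, L. E. (1962). On extreme points of convex sets. \emph{Journal of Mathematical Analysis and Applications} 5, 237--244.

Farmer, J. D. (1994). Extreme points of the unit ball of the space of Lipschitz functions. \emph{Proceedings of the American Mathematical Society} 121, 807--813.

Henrion, D., M. Kru\v{z}\'ik and S. Weis (2026). Extreme points and faces in the moment problem. arXiv:2606.21391.

Johansen, S. (1974). The extremal convex functions. \emph{Mathematica Scandinavica} 34, 61--68.

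Kleiner, A., B. Moldovanu and P. Strack (2021). Extreme points and majorization: Economic applications. \emph{Econometrica} 89, 1557--1593.

Kolotilin, A. and A. Wolitzky (2024). Distributions of posterior quantiles via matching. \emph{Theoretical Economics} 19, 1399--1413. The two questions are taken from arXiv:2402.17142.

Lahr, P. and A. Niemeyer (2024). Extreme points in multi-dimensional screening. Working paper.

Pegel, C. (2018). The face structure and geometry of marked order polyhedra. \emph{Order} 35, 467--488. arXiv:1610.01393.

Phelps, R. R. (2001). \emph{Lectures on Choquet's Theorem}, 2nd edition. Springer.

Winkler, G. (1988). Extreme points of moment sets. \emph{Mathematics of Operations Research} 13, 581--587.

Yang, F. and K. H. Yang (2025). Multidimensional monotonicity and economic applications. arXiv:2502.18876.

Yang, F. and K. H. Yang (2026). Stochastic optimization and coupling. arXiv:2603.11448.

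Yang, K. H. and A. K. Zentefis (2024). Monotone function intervals: Theory and applications. \emph{American Economic Review} 114, 2239--2270. Statements and numbering follow the arXiv version dated April 12, 2024.

\endgroup

\appendix
\section*{Appendix}
\setcounter{subsection}{0}
\renewcommand{\thesubsection}{A.\arabic{subsection}}
\renewcommand{\theequation}{A.\arabic{equation}}

\subsection{Proofs of Theorem \ref{t:main} and Corollary \ref{c:line}}\label{a:main}

We use two standard facts about a compact convex set $K$ in a locally convex space (Phelps 2001, Section 1). If $K$ is the closed convex hull of $Z$, then $\ext K$ lies in the closure of $Z$ (Milman's theorem). If $K$ is metrizable, then $\ext K$ is a $G_\delta$ set.

\begin{proof}[Proof of Theorem \ref{t:main}]
Call $g$ \emph{admissible} if $H\pm g\in\I$. Then $H$ is extreme if and only if $0$ is the only admissible function. Admissibility means that
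\begin{equation}\label{adm}
|g|\le s_H,\qquad |g(y)-g(x)|\le H(y)-H(x)\quad\text{whenever }x\le y.
\end{equation}
By summing along fences, the second condition is equivalent to $|g(x)-g(y)|\le d_H(x,y)$ for all $x,y$. An admissible $g$ therefore satisfies $|g(x)|\le d_H(x,y)+s_H(y)$ for all $y$, that is, $|g|\le\rho_H$. Conversely, $0\le\rho_H\le s_H$, and the triangle inequality gives $|\rho_H(x)-\rho_H(y)|\le d_H(x,y)$. So $\rho_H$ is admissible. This proves part 1.

A simple function has $\rho_H=0$ and is therefore extreme. For density, let $P\subseteq X$ be finite, and let $v$ be a vertex of the polytope of nondecreasing functions on $P$ between the bounds. Apply part 1 on $P$. Fences may be taken without repetitions, so the infima are attained. Thus every $p\in P$ is joined, by a fence on which $v$ is constant, to a point where $v$ equals a bound. Define
\[
H_v(x):=\max\big(\{\lF(x)\}\cup\{v(p)\mid p\in P,\ p\le x\}\big).
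\]
Then $H_v\in\I$ and $H_v=v$ on $P$. At each $x$, either $H_v(x)=\lF(x)$, or $H_v(x)=H_v(p)$ for some $p\in P$ with $p\le x$. Hence $H_v$ is simple.

Every element of $\I$ agrees on $P$ with a convex combination of the $H_v$. So $\I$ is the closed convex hull of the simple functions in the product topology. It is compact by Tychonoff's theorem, and Milman's theorem gives part 2.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:line}]
On the line, $d_H(x,y)=|H(x)-H(y)|$. So $H$ is extreme if and only if every value $t$ admits points $y_k$ such that $H(y_k)\to t$ and either $\uF(y_k)\to t$ or $\lF(y_k)\to t$. Each of (i)--(iv) provides such points.

Conversely, suppose that $H(y_k)\to t$ and $\uF(y_k)\to t$. If $y_k\ge a$ infinitely often, then $t\le\uF(a)\le\uF(y_k)$ for these $k$, which gives (i). Otherwise $y_k<a$ eventually. Since $H<t$ to the left of $a$, we get $y_k\to a$, which gives (iii).

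Suppose instead that $\lF(y_k)\to t$. If $y_k<b$ infinitely often, then $\lF(y_k)\le\lF(b^-)\le t$ for these $k$, which gives (ii). Otherwise $y_k\ge b$ eventually. Since $H>t$ to the right of $b$, we get $y_k\to b$, and right-continuity gives (iv).
\end{proof}

\subsection{Proof of Proposition \ref{p:constraints}}\label{a:constraints}

The admissible functions form a symmetric convex set, so their multiples form a vector space $T$ in the span of $\I$. Constraints outside $B$ survive small multiples of any perturbation. Hence $H$ is extreme in $\I^c$ if and only if $(\Gamma_j)_{j\in B}$ is injective on $T$.

Take points $x^1,\dots,x^k$ in distinct free cells. Choose $\eps>0$ smaller than every $\rho_H(x^l)$ and every $d_H(x^l,x^m)$ with $l\ne m$. Put
\[
g_l:=\max\{\eps-d_H(x^l,\cdot),0\}.
\]
Each $g_l$ is $1$-Lipschitz for $d_H$. Also $g_l\le\rho_H$, because $\rho_H\ge\rho_H(x^l)-d_H(x^l,\cdot)$. So $g_l$ is admissible. Since $g_l(x^l)=\eps$ and $g_l(x^m)=0$ for $m\neq l$, these functions are linearly independent. If there are infinitely many free cells, then $T$ is infinite-dimensional and $H$ is not extreme.

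If $C_1,\dots,C_k$ are all the free cells, then $g_l=\eps1_{C_l}$. Every admissible function is constant on each cell and vanishes where $\rho_H=0$. Thus $1_{C_1},\dots,1_{C_k}$ is a basis of $T$, and the result follows. \qed

\subsection{Proof of Theorem \ref{t:fail}}\label{a:fail}

\begin{lem}\label{l:zigzag}
Let $w\gg0$ with $w\cdot\one=1$, and let $\psi$ be continuous, nondecreasing and singular. Suppose that $H\in\I$ satisfies $H(z)=\psi(w\cdot z)$ on an open set $O\subseteq X$. If $w\cdot x=w\cdot x'$ and the segment from $x$ to $x'$ lies in $O$, then $d_H(x,x')=0$.
\end{lem}

\begin{proof}
Let $c:=w\cdot x$. Choose $c'$ with $\psi'(c')=0$, so close to $c$ that the segment translated by $(c'-c)\one$ lies in $O$. Divide the translated segment into $N$ equal parts, with endpoints $p^0,\dots,p^N$. Consider the fence
\[
x,\ p^0,\ p^0\vee p^1,\ p^1,\ \dots,\ p^{N-1}\vee p^N,\ p^N,\ x',
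\]
where $\vee$ is the coordinatewise maximum. For large $N$ it lies in $O$. With $\ell:=w\cdot(x'-x)^+$, its cost is
\[
2|\psi(c')-\psi(c)|+2N[\psi(c'+\ell/N)-\psi(c')].
\]
Let $N\to\infty$, and then let $c'\to c$.
\end{proof}

If the bounds are equal, $\I$ is a single point. If both are constant, then $s_H$ is $1$-Lipschitz for $d_H$, so $\rho_H=s_H$. The extreme points are then the functions with zero slack, which are simple and form a closed set. Assume from now on that neither case holds.

\emph{Step 1: a family of functions.} The set $\Omega:=\{x\in X\mid\lF(x)<\uF(x)\}$ is open and nonempty. If both bounds were locally constant on $\Omega$, a component of $\Omega$ would be open and closed in $X$, and both bounds would be constant. So one bound is nonconstant on an open box $Q\subseteq\Omega$. By the symmetry that sends a function $G$ to $-G(\one-\cdot)$, we may assume that it is $\uF$.

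There are incomparable $x^*,y^*\in Q$ with $\uF(y^*)<\uF(x^*)$. Indeed, since $n\ge2$, any two points of $Q$ that differ in one coordinate are a limit of incomparable pairs. If $\uF$ agreed on all incomparable pairs, it would therefore be constant on $Q$.

As $x^*-y^*$ has coordinates of both signs, there is $w\gg0$ with $w\cdot\one=1$ and $w\cdot x^*=w\cdot y^*=:c^*$. Let $\gamma:[0,1]\to\cX$ be the broken line from $0$ through $y^*$ to $\one$, parametrized so that $w\cdot\gamma(c)=c$. Let $\Psi$ be the set of continuous nondecreasing $\psi:[0,1]\to\R$ such that
\[
\psi>\uF\circ\gamma\quad\text{and}\quad\lF(x^*)<\psi(c^*)<\uF(x^*).
\]
It contains $\uF\circ\gamma$ plus a suitable constant. It is open in the complete space of continuous nondecreasing functions with the uniform metric, so it is a Baire space. For $\psi\in\Psi$ put
\[
H_\psi(x):=\med\{\lF(x),\psi(w\cdot x),\uF(x)\},\qquad
O_\psi:=\{x\in X\mid\lF(x)<\psi(w\cdot x)<\uF(x)\}.
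\]
Then $H_\psi\in\I$ is continuous, $O_\psi$ is an open neighborhood of $x^*$, and the slack of $H_\psi$ vanishes outside $O_\psi$.

\emph{Step 2: $H:=H_\psi$ is extreme if $\psi$ is singular.} Let $x\in O_\psi$ and $c:=w\cdot x$. Then $\gamma(c)\in X\setminus O_\psi$. Let $y$ be the first point outside $O_\psi$ on the segment from $x$ to $\gamma(c)$. By Lemma~\ref{l:zigzag}, $d_H(x,x')=0$ for every $x'$ on this segment before $y$. Since $s_H(x')\to0$ as $x'\to y$, we get $\rho_H(x)=0$. Theorem~\ref{t:main} applies.

\emph{Step 3: $H:=H_\psi$ is not extreme if all difference quotients of $\psi$ are at least some $m>0$.} Let $R\subseteq O_\psi$ be a closed $\ell^1$ ball of radius $r>0$ about $x^*$. Put $g(x):=\eps\max\{r-\|x-x^*\|_1,0\}$, where $0<\eps\le m\min_iw_i$ and $\eps r\le\min_Rs_H$. Let $x\le y$. If the segment between them misses $R$, then $g(x)=g(y)=0$. Otherwise it meets $R$ in a segment with endpoints $x'\le y'$, and
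\[
|g(y)-g(x)|=|g(y')-g(x')|\le\eps\|y'-x'\|_1\le H(y')-H(x')\le H(y)-H(x).
\]
So $g\neq0$ satisfies \eqref{adm}.

\emph{Step 4: conclusion.} The functions in Step 3 are dense in $\Psi$, since one can add a small increasing linear function. So are the strictly increasing singular functions: interpolate a strictly increasing $\psi$ on a fine grid by affine copies of an increasing singular homeomorphism of $[0,1]$. For any such function, $H_\psi$ is extreme, and it is strictly increasing and strictly between the bounds on $O_\psi$. The plateau of $x^*$ is then $\{x^*\}$. This proves part 1.

The map $\psi\mapsto H_\psi$ is continuous, so $\{\psi\in\Psi\mid H_\psi\in\ext\I\}$ is a dense $G_\delta$ set with empty interior. If $\ext\I$ were a countable union of closed sets, this set would also be meager, contradicting Baire's theorem. This proves part 2. \qed

\subsection{Proofs of Theorem \ref{t:closure} and Corollary \ref{c:means}}\label{a:closure}

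Simple functions are extreme, so 2 implies 3.

\begin{proof}[Proof that 3 implies 1]
Let $H_k\to H$ with each $H_k$ extreme. Passing to a subsequence, assume that the convergence is pointwise on a set $Z\subseteq X$ of full measure. Fix $x\in Z$ and put $t:=H(x)$. By Theorem~\ref{t:main} there are $y^k\in X$ with
\[
|H_k(y^k)-H_k(x)|+s_{H_k}(y^k)\to0.
\]
Along a subsequence, $y^k\to y\in\cX$. Then $H_k(y^k)\to t$, and by continuity one of the bounds equals $t$ at $y$. If $z\in X$ and $z\gg y$, choose $z'\in Z$ with $y\ll z'\le z$. Then
\[
H(z)\ge H(z')=\lim H_k(z')\ge\lim H_k(y^k)=t.
\]
Likewise $H(z)\le t$ if $z\ll y$. So $y\in L_t(H)$.

By right-continuity, every value of $H$ is a limit of values taken on $Z$. The set of pairs $(y,t)$ with $y\in L_t(H)$ and $t\in\{\lF(y),\uF(y)\}$ is compact. Hence the conclusion extends to all values of $H$.
\end{proof}

\begin{proof}[Proof that 1 implies 2]
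Fix $\delta>0$. Choose values $t_1<\dots<t_k$ of $H$ such that every value of $H$ is within $\delta$ of one of them. Choose $\kappa\in(0,\delta)$ with $t_{j+1}-t_j>2\kappa$ for all $j<k$.

\emph{Step 1: contact points.} For each $j$, take $y^j\in L_{t_j}(H)$ at which a bound equals $t_j$. Call $j$ \emph{upper} if $\uF(y^j)=t_j$, and \emph{lower} otherwise. For $\eta\in(0,1)$ put
\[
\begin{array}{lll}
z^j:=(1-\eta)y^j+\eta\one, & c_j:=\uF(z^j)\ge t_j, & \text{if $j$ is upper},\\[2pt]
z^j:=(1-\eta)y^j, & c_j:=\lF(z^j)\le t_j, & \text{if $j$ is lower}.
\end{array}
\]
Fix $\eta$ so small that $|c_j-t_j|<\kappa$ for all $j$. Then $c_1<\dots<c_k$. We record three facts.
\begin{itemize}
\item[(a)] If $j$ is upper and $x\in X$ satisfies $x\ge z^j$, then $x\gg y^j$, so $H(x)\ge t_j$.
\item[(b)] If $j$ is lower and $x\in X$ satisfies $x\le z^j$, then $x\ll y^j$, so $H(x)\le t_j$.
\item[(c)] If $j$ is upper, $l$ is lower and $z^j\le z^l$, then $y^j\ll y^l$, so $t_j\le H((y^j+y^l)/2)\le t_l$.
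\end{itemize}

\emph{Step 2: a continuous approximation that keeps the contacts.} For $\theta\in(0,1)$, the function $x\mapsto\int_XH((1-\theta)x+\theta u)\dd u$ is continuous and nondecreasing on $\cX$. It tends to $H$ in $L^1$ as $\theta\to0$, since monotone functions are continuous almost everywhere. Taking its median with the bounds, we obtain a continuous nondecreasing $K$ on $\cX$ with $\lF\le K\le\uF$ and $\|K-H\|_1<\delta$. For $M\ge1$ define
\begin{gather*}
U_M(x):=\max_{j\text{ upper}}\big[t_j-M\|(z^j-x)^+\|_\infty\big],\qquad
D_M(x):=\min_{j\text{ lower}}\big[t_j+M\|(x-z^j)^+\|_\infty\big],\\
G_M(x):=\min\{D_M(x),\max\{U_M(x),K(x)\}\}+(\one\cdot x)/M,
\end{gather*}
where $\max\emptyset=-\infty$ and $\min\emptyset=+\infty$. Each $G_M$ is continuous and strictly increasing in every coordinate. As $M\to\infty$, $G_M$ converges pointwise and boundedly to $G_\infty:=\min\{D,\max\{U,K\}\}$, where
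\[
U(x):=\max\{t_j\mid j\text{ upper},\ z^j\le x\},\qquad
D(x):=\min\{t_j\mid j\text{ lower},\ z^j\ge x\}.
\]
By (a) and (b), $U\le H\le D$ on $X$. Hence $|G_\infty-H|\le|K-H|$ on $X$.

Monotonicity of the bounds gives $U\le\uF$ and $D\ge\lF$ on $\cX$. If $j$ is upper, then $t_j\le U(z^j)\le c_j$ and $K(z^j)\le c_j$, while $D(z^j)\ge t_j$ by (c). If $j$ is lower, then $c_j\le D(z^j)\le t_j$ and $K(z^j)\ge c_j$. In both cases $G_\infty(z^j)$ lies between $t_j$ and $c_j$. So for large $M$, the function $G:=G_M$ satisfies
\begin{equation}\label{Gapprox}
\|G-H\|_1<\delta,\qquad |G(z^j)-t_j|<\kappa\quad\text{for all }j.
\end{equation}

\emph{Step 3: connected bands.} Let $m_0:=-\infty$, $m_k:=+\infty$, and $m_j:=(t_j+t_{j+1})/2$ for $0<j<k$. Put
\[
B_j:=\{x\in X\mid m_{j-1}<G(x)<m_j\}.
\]
This set is open, and by \eqref{Gapprox} its closure contains $z^j$. It is also connected. Indeed, let $x,x'\in B_j$ and $\lambda\in[0,1]$. The function $G$ increases strictly along the broken line from $0$ through $(1-\lambda)x+\lambda x'$ to $\one$. So this line contains exactly one point $r(\lambda)$ with $G(r(\lambda))=(1-\lambda)G(x)+\lambda G(x')$. This point is neither $0$ nor $\one$, so it lies in $B_j$. By uniqueness and compactness, $r$ is continuous, and it joins $x$ to $x'$.

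\emph{Step 4: flattening.} Let $\phi(t):=c_j$ for $m_{j-1}\le t<m_j$, and put
\[
E:=\med\{\lF,\phi\circ G,\uF\}.
\]
This function is nondecreasing and right-continuous, so $E\in\I$. If $m_{j-1}\le G(x)<m_j$, then $t_j$ is a nearest point to $G(x)$ among $t_1,\dots,t_k$. Hence $|t_j-G(x)|\le\delta+|G(x)-H(x)|$. It follows that
\[
|E-H|\le|\phi\circ G-H|\le\kappa+\delta+2|G-H|,
\]
and so $\|E-H\|_1<4\delta$.

It remains to show that $E$ is simple. Let $s_E(x)>0$ and $m_{j-1}\le G(x)<m_j$. Then $\lF(x)<E(x)=c_j<\uF(x)$. For small $\eps>0$, the point $x+\eps\one$ lies in the open set $\{z\in B_j\mid\lF(z)<c_j<\uF(z)\}$, on which $E=c_j$. Let $C$ be its component in this set. Any two points of $C$ are joined within $C$ by finitely many axis-parallel segments. So $C$ lies in the plateau of $x$.

If $C=B_j$, then the closure of $C$ contains $z^j$, where a bound equals $c_j$. If $C\ne B_j$, then by Step 3, $C$ has a boundary point in $B_j$, and a bound equals $c_j$ at that point. In both cases $\inf_Cs_E=0$.
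\end{proof}

\begin{proof}[Proof of Corollary \ref{c:means}]
Every $H\in\I$ satisfies $H(t\one)=\lF(t\one)=t$ for $t\in(0,1)$, so it is anchored. By Theorem~\ref{t:closure}, the $G_\delta$ set $\ext\I$ is dense. For the second claim, use the coordinates $u_i=\psi^{-1}(x_i)$, which preserve the order. The mean becomes $\psi(\bar u)$, where $\bar u:=\frac1n\sum_iu_i$. By Lemma~\ref{l:zigzag}, $u$ is at distance zero from $\bar u\one$, where the slack vanishes.
\end{proof}

\subsection{Proof of Theorem \ref{t:exposed}}\label{a:exposed}

For $z\in\R$, let $a_z\le b_z$ be the endpoints of $\{H=H(z)\}$. Call $z$ \emph{low} if $\lF(z)=H(z)$ or $\lF(b_z^-)=H(z)$. Under (YZ), every $z$ that is not low satisfies $\uF(a_z)=H(z)$. By Corollary~\ref{c:line}, the same holds if $H$ is extreme and the bounds are continuous. The low points form a Borel set, namely the union of $\{H=\lF\}$ and countably many intervals.

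Let $\sigma:=1$ at low points and $\sigma:=-1$ elsewhere. Let $S$ be the support of $H$. Define
\[
V(x):=\int_{-\infty}^x\sigma(z)e^{-|z|}\dd z\quad\text{for }x\in S,\qquad V(x):=-3\quad\text{for }x\notin S.
\]
The integral is continuous and at least $-2$, and $S$ is closed. So $V$ is bounded and upper semicontinuous.

Let $G\in\I$, and write $G^{-1}(p):=\inf\{z\mid G(z)\ge p\}$. Fix $p\in(0,1)$ outside the countable set of values that $H$ takes on nondegenerate intervals. Put $x:=H^{-1}(p)\in S$ and $y:=G^{-1}(p)$. Then $\lF(y^-)\le p\le\uF(y)$. We claim that $V(y)<V(x)$ if $y\ne x$. This is clear if $y\notin S$, so let $y\in S$.

Suppose that $y>x$, and let $z\in(x,y)$. Then $H(z)>p$ by the choice of $p$, and $b_z\le y$ because $y\in S$. So $\lF(z)$ and $\lF(b_z^-)$ are at most $p$, and $z$ is not low. Thus $\sigma=-1$ on $(x,y)$.

Suppose that $y<x$, and let $z\in(y,x)$. Then $H(z)<p$, and $a_z\ge y$ because $y\in S$. So $\uF(a_z)\ge p>H(z)$, and $z$ is low. Thus $\sigma=1$ on $(y,x)$.

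This proves the claim. Since $\int V\dd G=\int_0^1V(G^{-1}(p))\dd p$, part 1 follows.

For part 2, take the functions of Example~\ref{e:jump} and the prior $F:=(\lF+\uF)/2$. Its only atom is at $2$, and $F_R^{1/2}=\lF$, $F_L^{1/2}=\uF$. Suppose that $H$ is the unique maximizer for an upper semicontinuous $V$. Moving the atom of $H$ from $1$ to $2$ is feasible, so $V(2)<V(1)$. Hence $V<V(1)$ on $(2,2+\eps)$ for some $\eps>0$. Moving the mass of $H$ in $(2,2+\eps)$ to $1$ is also feasible, and it raises the objective. This is a contradiction. \qed

\subsection{Proof of Theorem \ref{t:unique}}\label{a:unique}

A point $x$ is the unique $\tau$-quantile of $G$ if and only if
\begin{equation}\label{uq}
G(y)<\tau\ \text{ for all }y<x,\qquad G(y)>\tau\ \text{ for all }y>x.
\end{equation}

\paragraph{Necessity.}
Let $G$ be the random posterior, and let $\xi\sim H$ be its unique quantile. We have $G(y^-)>\tau$ on $\{\xi<y\}$ and $G(y)\ge\tau$ on $\{\xi=y\}$. Taking expectations of $G(y)$ and $G(y^-)$ gives condition 2. Likewise, $G(y)<\tau$ on $\{\xi>y\}$ and $G(y^-)\le\tau$ on $\{\xi=y\}$, which gives condition 3.

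Let $N$ consist of the complement of the support of $F$, together with those endpoints of its components that are not atoms of $F$. Then $F(N)=0$, so $G(N)=0$ almost surely. If $x\notin S_F$, then $N$ contains $(x-\eps,x]$ or $[x,x+\eps)$ for some $\eps>0$. By \eqref{uq}, $G$ gives positive mass to both intervals when $x=\xi$. So $\xi\in S_F$ almost surely.

\paragraph{Sufficiency.}
We use the assortative matching of Kolotilin and Wolitzky (2024) in the following form.

\begin{lem}\label{l:match}
Let $\varphi,\lambda,\nu$ be finite measures on $\R$ with $\varphi(\R)=\lambda(\R)+\nu(\R)$. Suppose that, for all $y$,
\begin{equation}\label{hall}
\lambda((-\infty,y])\le\varphi((-\infty,y]),\qquad\nu((y,\infty))\le\varphi((y,\infty)).
\end{equation}
Then there are measures $\pi^-$ on $\{(\theta,x)\mid\theta\le x\}$ and $\pi^+$ on $\{(\theta,x)\mid\theta\ge x\}$ whose $x$-marginals are $\lambda$ and $\nu$, and whose $\theta$-marginals sum to $\varphi$.
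\end{lem}

\begin{proof}
Split $\varphi$ into its lowest part, of mass $\lambda(\R)$, and the remainder. By \eqref{hall}, the first part is stochastically below $\lambda$ and the second is stochastically above $\nu$. Couple each pair by matching quantiles.
\end{proof}

Let $\lz\le\uz$ be the infimum and supremum of the support of $H$, possibly infinite. Condition 2 applies to $y>\lz$, and condition 3 to $y<\uz$. If $\lz=\uz$, these conditions imply that $F$ itself satisfies \eqref{uq} at this point, so the uninformative signal works. Assume that $\lz<\uz$.

We have $\alpha=F$ to the left of $\lz$, and $\beta=1-F$ from $\uz$ on. Together with right-continuity, this gives $\alpha,\beta\ge0$ everywhere. Moreover,
\begin{equation}\label{margin}
\inf_{y\ge u}\alpha(y)>0\ \text{ for }u>\lz,\qquad\inf_{y\le u}\beta(y)>0\ \text{ for }u<\uz.
\end{equation}
Indeed, a monotone minimizing sequence shows that each infimum is a value, a left limit, or one of the limits $\alpha(+\infty)=1-\tau$ and $\beta(-\infty)=\tau$.

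A \emph{plan} is a pair $(\pi^-,\pi^+)$ as in the conclusion of Lemma~\ref{l:match} for $(\varphi,\lambda,\nu)=(F,\tau H,(1-\tau)H)$. Countable convex combinations of plans are plans. Write $\pi^-_x$ and $\pi^+_x$ for the conditional distributions of $\theta$ given $x$.

\emph{Step 1: reserving states.} Consider pairs $(B,A)$ of the following two kinds.
\begin{itemize}
\item[(I)] $B=(u,r]$ and $A=[r,\infty)$, where $\lz<u<r\le\uz$, and either $r<\uz$ or $F((u,r))=0$.
\item[(II)] $B=(u,r]$ and $A=\{r\}$, where $u<r=\lz$.
\end{itemize}
We claim that for each pair, some plan satisfies $\pi^-\ge\eps F|_B\otimes H|_A$ for some $\eps>0$. For $0<\eps<\tau$, consider the nonnegative measures
\[
\varphi:=F-\eps H(A)F|_B,\qquad\lambda:=\tau H-\eps F(B)H|_A,\qquad\nu:=(1-\tau)H.
\]
It suffices to verify \eqref{hall} for small $\eps$. We can then apply Lemma~\ref{l:match} and add $\eps F|_B\otimes H|_A$ to $\pi^-$.

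Consider the first inequality. For kind (I), it holds at $y\le u$ because $\alpha\ge0$, and at $y\ge u$ for small $\eps$ by \eqref{margin}. For kind (II), its left side vanishes at $y<r$, and its two sides differ by $\alpha(y)\ge0$ at $y\ge r$.

The second inequality holds at $y\ge r$ because $\beta\ge0$. It holds at $y<r$ for small $\eps$, provided that $\inf_{y<r}\beta(y)>0$. If $r<\uz$, this follows from \eqref{margin}. If $r=\uz$, then $F((u,r))=0$, so $\beta$ is nondecreasing on $[u,r)$, and it follows from \eqref{margin} at $u$. This proves the claim.

\emph{Step 2: mixing.} Take the countably many pairs in Step 1 for which $F(B)>0$, $u$ is rational, and $r$ is rational, an atom of $F$, or $\lz$. Mix their plans with positive weights. In the resulting plan, for $H$-almost every $x$, we have $\pi^-_x(B)>0$ for all these pairs with $x\in A$.

Let $x\in S_F$ with $\lz\le x\le\uz$, and let $\delta>0$. We show that one of the pairs has $x\in A$ and $B\subseteq(x-\delta,x]$. If $x=\lz$, take a pair of kind (II). Otherwise choose a rational $u$ with $\max\{\lz,x-\delta\}<u<x$. If $F((u,x))>0$, choose a rational $r\in(u,x)$ with $F((u,r])>0$. If $F((u,x))=0$, then $x$ is an atom of $F$ because $x\in S_F$, and we choose $r=x$. In both cases the pair is of kind (I).

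By condition 1, therefore, $\pi^-_x((x-\delta,x])>0$ for $H$-almost every $x$ and all $\delta>0$. The hypotheses are invariant under reflecting the line and exchanging $\tau$ with $1-\tau$. So there is also a plan with $\pi^+_x([x,x+\delta))>0$ for $H$-almost every $x$ and all $\delta>0$. The average of the two plans has both properties.

\emph{Step 3: the signal.} For this plan, put $G_x:=\tau\pi^-_x+(1-\tau)\pi^+_x$. Then $\int G_x\,H(\mathrm{d}x)=F$, so the distribution of $G_x$ under $x\sim H$ is a signal. For $H$-almost every $x$,
\begin{align*}
G_x(y)&=\tau\,\pi^-_x((-\infty,y])<\tau&&\text{for all }y<x,\\
G_x(y)&=\tau+(1-\tau)\,\pi^+_x((-\infty,y])>\tau&&\text{for all }y>x.
\end{align*}
By \eqref{uq}, $x$ is the unique $\tau$-quantile of $G_x$. Hence $H\in\widetilde{\mathcal H}_\tau$. \qed

\end{document}
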